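\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}

\begin{document}

\title[Boundary asymptotics of the squeezing function]{Boundary asymptotics and optimal estimates for the squeezing function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first order term of the squeezing function along the normal at a strictly pseudoconvex boundary point, and bound it sharply by the Chern--Moser tensor. For boundaries of lower regularity we find the optimal rate. On smoothly bounded pseudoconvex domains no Stein neighborhood basis is needed.
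\end{abstract}

\maketitle

\section{Introduction}

For a point $z$ of a bounded domain $\Omega\subset\C^n$, the squeezing function \cite{DGZ1} is
$$
S_\Omega(z):=\sup\{r>0: r\mathbb B^n\subset f(\Omega)\},
$$
the supremum being taken also over the injective holomorphic maps $f:\Omega\to\mathbb B^n$ with $f(z)=0$. Write $\delta(z)$ for the distance from $z$ to $b\Omega$.

On a strictly pseudoconvex domain, $S_\Omega$ tends to $1$ at the boundary \cite{DGZ2}. Forn\ae ss and Wold \cite{FW} proved that $1-S_\Omega$ is $O(\sqrt\delta)$ for $\mathcal C^3$ boundaries and $O(\delta)$ for $\mathcal C^4$ boundaries. Nikolov and Trybu\l a \cite{NT} obtained the bound $O(\delta^{(k+\alpha-2)/2})$ near a strictly pseudoconvex point of class $\mathcal C^{k,\alpha}$, $k=2,3$, provided that $\overline\Omega$ has a Stein neighborhood basis. In the other direction, Diederich, Forn\ae ss and Wold \cite{DFW2} showed that $1-S_\Omega\geq c\delta$ on every $\mathcal C^2$ domain not biholomorphic to the ball.

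We replace the bound $O(\delta)$ by an asymptotic formula, find the optimal rate in lower regularity, and enlarge the class of domains. Our assumption is the following.

\begin{itemize}
\item[$(*)$] $\Omega\subset\C^n$, $n\geq2$, is a bounded domain, and $p$ is a strictly pseudoconvex boundary point of class $\mathcal C^2$. Either $\overline\Omega$ has a Stein neighborhood basis, or $\Omega$ is pseudoconvex with $\mathcal C^\infty$ boundary.
\end{itemize}

It holds at all boundary points of a bounded strictly pseudoconvex domain. The statements use the following notation.

\begin{itemize}
\item $\nu_q$ is the inner unit normal at $q\in b\Omega$, and $q_t=q+t\nu_q$.

\item For $(w,u)\in\C\times\C^{n-1}$ we put $\varrho(w,u)=\re w-\|u\|^2$ and $H_m=\{\varrho>m\}$. Thus $H=H_0$ is the Siegel model of the ball, and the $H_m$, $m>0$, are its horoballs at infinity.

\item Suppose $b\Omega$ is $\mathcal C^4$ near $p$. The normal form of \cite{CM}, applied to the Taylor polynomial of $b\Omega$, gives local holomorphic coordinates $(w,u)$ centered at $p$, with $dw_p(\nu_p)=1$, in which $b\Omega$ is
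\begin{equation}\label{CM}
\re w=\|u\|^2+P(u)+o(\|u\|^4+|\im w|^2).
\end{equation}
Here $P$ is a real polynomial of bidegree $(2,2)$. We set
$$
\kappa(p)=\min_Q\Big(\max_{\|u\|=1}(P-Q)-\min_{\|u\|=1}(P-Q)\Big),
$$
where $Q$ runs over the Hermitian forms. This is a norm of the trace-free part of $P$, which is the Chern--Moser tensor at $p$. It is zero if $n=2$.
\end{itemize}

\begin{theorem}\label{main}
Assume $(*)$, that $b\Omega$ is $\mathcal C^{3,1}$ near $p$, and that $\Omega$ is not biholomorphic to the ball. Then there is a number $0<m(p)<\infty$ such that
$$
S_\Omega(p_t)=1-2m(p)\,t+o(t),\qquad t\searrow0,
$$
and the following hold.
\begin{itemize}
\item[(a)] $m(p)$ is the smallest $m$ for which there is an injective holomorphic map $F$ on $\Omega$ with
\begin{equation}\label{extremal}
H_m\subset F(\Omega)\subset H,\qquad \lim_{t\searrow0}t\,\varrho(F(p_t))=1.
\end{equation}
\item[(b)] If $b\Omega$ is $\mathcal C^4$ near $p$, then $m(p)\geq\kappa(p)$.
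\item[(c)] The function $m$ is lower semicontinuous near $p$, and $(1-S_\Omega)/\delta$ has the nontangential limit $2m(q)$ at almost every $q$ near $p$. If $\Omega$ is strongly convex of class $\mathcal C^4$, then $(1-S_\Omega)/\delta$ extends continuously to $\overline\Omega$, with boundary values $2m$.
\end{itemize}
\end{theorem}

Equality can occur in (b), and no larger lower bound depends only on the biholomorphic germ of the boundary; see Section \ref{examples}. We do not know whether $m$ is continuous without convexity.

By a modulus we mean a concave increasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=\omega(0+)=0$. The class $\mathcal C^{k,\omega}$ consists of the functions whose derivatives of order $k$ have modulus of continuity $O(\omega)$.

\begin{theorem}\label{rate}
Let $k\in\{2,3\}$, let $\omega$ be a modulus, and put $\theta(t)=t^{(k-2)/2}\omega(\sqrt t)$. If $(*)$ holds and $b\Omega$ is $\mathcal C^{k,\omega}$ near $p$, then
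$$
S_\Omega(z)\geq1-C\,\theta(\delta(z))\quad\text{for $z$ near $p$.}
$$
Conversely, for all $n\geq2$, $k$ and $\omega$ there are a strongly convex domain $\Omega\subset\C^n$ of class $\mathcal C^{k,\omega}$, a constant $c>0$ and points $z_j\to b\Omega$ with $S_\Omega(z_j)\leq1-c\,\theta(\delta(z_j))$.
\end{theorem}

For a $\mathcal C^3$ boundary this gives $1-S_\Omega=o(\sqrt\delta)$. For $\omega(s)=s^\alpha$ it shows that the exponents of \cite{NT} cannot be improved. This settles Wold's question, recorded in \cite{NT}, about the optimal estimate in the $\mathcal C^{2,\alpha}$ case.

The global ingredient is an exposing theorem.

\begin{theorem}\label{expose}
Assume $(*)$. There is a smooth injective map $\Phi:\overline\Omega\to\C^n$, holomorphic on $\Omega$ and biholomorphic near $p$, such that $\Phi(p)=0$ and
\begin{itemize}
\item[(i)] $\re w\geq c(|w|^2+\|u\|^2)$ on $\Phi(\overline\Omega)$ for some $c>0$;
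\item[(ii)] near $0$ we have $\Phi(\Omega)=\{\re w>\phi(u,\im w)\}$, where $d\phi(0)=0$ and $\phi(u,0)=\|u\|^2+o(\|u\|^2)$.
\end{itemize}
\end{theorem}

With a Stein neighborhood basis, exposing is due to Diederich, Forn\ae ss and Wold \cite{DFW1}. Bracci, Forn\ae ss and Wold \cite{BFW} proved it for worm domains. We keep their idea, which goes back to \cite{FoW}, of pulling $p$ along an arc by a map of one variable. An explicit formula replaces their compositional splitting, and it works on every smoothly bounded pseudoconvex domain.

Qin \cite{Qin} recently showed that a boundary point of such a domain is strictly pseudoconvex if $S_\Omega\to1$ there; Theorem \ref{rate} gives the converse. Moreover, the Carath\'eodory, Sibony and Azukawa metrics lie between $S_\Omega K_\Omega$ and the Kobayashi metric $K_\Omega$ \cite[Lemma 2.1]{FW}. So in the setting of Theorem \ref{rate} each of them equals $(1+O(\theta(\delta)))K_\Omega$.

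Below, $c$ and $C$ are positive constants which may change from line to line.

\section{Proof of Theorem \ref{expose}}

We begin with the classical construction of a peak function; compare \cite[Theorem 2.3]{Noell}.

\begin{lemma}\label{peak}
Assume $(*)$. Let $L$ be holomorphic near $p$, with $L(p)=0$ and $\re L\geq c\|z-p\|^2$ on $\overline\Omega$ near $p$. Then there is a function $h$, smooth near $\overline\Omega$ and holomorphic on $\Omega$ and near $p$, such that
$$
h=L+O(|L|^2)\ \text{ near }p,\qquad \re h\geq c\|z-p\|^2\ \text{ on }\overline\Omega.
$$
If $\overline\Omega$ has a Stein neighborhood basis, $h$ is holomorphic near $\overline\Omega$.
\end{lemma}

\begin{proof}
Let $\chi\geq0$ be a cutoff function with small support, equal to $1$ near $p$. Choose a pseudoconvex domain $\Omega'\supset\Omega\cup\{p\}$ such that $L\neq0$ on $\overline{\Omega'}\cap\operatorname{supp}d\chi$. In the first case of $(*)$, take a Stein neighborhood of $\overline\Omega$. In the second, push $b\Omega$ slightly outwards near $p$.

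Solve $\overline\partial v=L^{-1}\overline\partial\chi$ on $\Omega'$. In the second case we may take $v\in\mathcal C^\infty(\overline{\Omega'})$ by Kohn's theorem: on a smoothly bounded pseudoconvex domain, a $\overline\partial$-closed $(0,1)$-form smooth up to the boundary is $\overline\partial$ of a function smooth up to the boundary \cite[Theorem 6.1.1]{CS}.

For $M>1+\sup_{\overline\Omega}|v|$, put $h=(\chi/L-v+M)^{-1}$. Then $\re h>0$ on $\overline\Omega\setminus\{p\}$. Near $p$ we have $h=L/(1+(M-v)L)$, and $\re h\geq|h/L|^2\re L$ on $\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expose}]
After an affine map and a quadratic shear, $p=0$ and $\Omega$ itself satisfies (ii) in the coordinates $z=(z_1,z')$. Apply Lemma \ref{peak} to $L=z_1-Mz_1^2$ with $M$ large. Then $h=z_1+O(|z_1|^2)$ near $0$.

\emph{The arc.} The set $\C^n\setminus\overline\Omega$ is connected. Indeed, by Hartogs' theorem a bounded component would lie in every Stein neighborhood of $\overline\Omega$, and in the smooth case all holomorphic functions on $\Omega$ would extend to it. Hence there is a polynomial map $\Theta(w,u)=\gamma(w)+A(w)u$ of $\C^n$ such that:
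\begin{itemize}
\item $\gamma$ is injective on $[-1,0]$, $\gamma(0)=0$, and $\gamma([-1,0))\cap\overline\Omega=\emptyset$;
\item for $b=\gamma(-1)$ we have $\re(z_1-b_1)>0$ on $\overline\Omega\cup\gamma((-1,0])$;
\item $\Theta'$ is invertible on $J=[-1,0]\times\{0\}$ and is the identity at both ends of $J$.
\end{itemize}
To get $\Theta$, first choose a smooth arc $\gamma$ with these properties. Complete $\gamma'$ to a frame $(\gamma',A)$ with the required end values, using that $GL_{n-1}(\C)$ is connected. Then approximate in $\mathcal C^1([-1,0])$ by polynomials with the same $1$-jets at the ends. On some neighborhood $W$ of $J$ we have $\|\Theta(\zeta)-\Theta(\tilde\zeta)\|\geq c_0\|\zeta-\tilde\zeta\|$ with $c_0>0$.

\emph{The map.} For small $\epsilon>0$ let
$$
f(w)=w+\epsilon\log(w+e^{-1/\epsilon}).
$$
Then $f(0)=-1$. On $\{\re w\geq0\}$ we have $\re f'\geq1$, so $f$ does not decrease distances there. Define
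$$
\sigma(z)=(h(z),z'),\qquad \sigma_\epsilon(z)=(f(h(z)),z'),\qquad G=\id-\Theta\circ\sigma,
$$
$$
\Phi=\Theta\circ\sigma_\epsilon+G.
$$
The map $G$ is independent of $\epsilon$, and $G(0)=0$, $G'(0)=0$. For each fixed $s>0$,
\begin{equation}\label{far}
\Phi\to\id\ \text{ in $\mathcal C^1$ on a neighborhood of }\overline\Omega\cap\{\|z\|\geq s\}\quad\text{as }\epsilon\to0.
\end{equation}
For $z\in\overline\Omega$ write
$$
f(h)=-1+h+x+iy,\qquad x+iy=\epsilon\log(1+e^{1/\epsilon}h).
$$
Then $0\leq x\leq1+C\epsilon$ and $|y|\leq\pi\epsilon/2$. With $x^*=\min(x,1)-1\in[-1,0]$ we get, uniformly in $\epsilon$,
\begin{equation}\label{near}
\sigma_\epsilon(z)=(x^*,0)+O(\|z\|+\epsilon),\qquad \Phi(z)=\gamma(x^*)+O(\|z\|+\epsilon).
\end{equation}

\emph{Injectivity.} Let $X_r=\overline\Omega\cap\{\|z\|<r\}$. Fix $r$ so small that $\sigma_\epsilon(X_r)\subset W$ for all small $\epsilon$, that $G$ is $(c_0/4)$-Lipschitz on $X_r$, and that $\|\sigma(z)-\sigma(\tilde z)\|\geq\frac12\|z-\tilde z\|$ there. The last inequality then holds for $\sigma_\epsilon$ too. Hence $\|\Phi(z)-\Phi(\tilde z)\|\geq\frac{c_0}4\|z-\tilde z\|$ on $X_r$.

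The arc $\gamma([-1,0])$ has positive distance from $\overline\Omega\setminus X_r$. By \eqref{far} and \eqref{near}, if first $s<r$ and then $\epsilon$ are small, $\Phi(X_s)$ misses $\Phi(\overline\Omega\setminus X_r)$ and $\Phi$ is injective on $\overline\Omega\setminus X_s$. So $\Phi$ is injective on $\overline\Omega$.

\emph{Exposing.} Expand $\Theta$ at $(-1,0)$. Since $\re h\geq0$, we obtain
\begin{equation}\label{tip}
\re(\Phi_1(z)-b_1)\geq x-C(x^2+y^2+\|z\|^2)
\end{equation}
with $C$ independent of $\epsilon$. From $e^{x/\epsilon}\cos(y/\epsilon)=1+e^{1/\epsilon}\re h\geq1$ we get $y^2\leq2\epsilon x$. If $x\leq\frac12$ and $\epsilon$ is small, the same identity gives
$$
c\|z\|^2\leq\re h\leq e^{-1/\epsilon}(e^{x/\epsilon}-1)\leq\epsilon^{-1}e^{-1/(2\epsilon)}x\leq\epsilon x.
$$
So there is $x_0>0$ such that, for all small $\epsilon$, the right side of \eqref{tip} is at least $x/2\geq\|z\|^2$ wherever $x\leq x_0$. Where $x\geq x_0$, the left side has a positive lower bound for small $\epsilon$: use \eqref{near} on a sufficiently small $X_s$, and \eqref{far} elsewhere. Fix $\epsilon$. Since $\|\Phi(z)-b\|\leq C_\epsilon\|z\|$, the map $\Phi-b$ satisfies (i).

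Finally, $\Phi'(0)=\operatorname{diag}(f'(0),1,\dots,1)$ with $f'(0)>0$, and $\Phi(0,z')-b=(0,z')$ for small $z'$. Thus $\Phi-b$ satisfies (ii) after a dilation of $u$.
\end{proof}

\section{Proof of Theorem \ref{rate}}\label{ratesection}

Here we prove the estimate; the converse is proved in Section \ref{examples}. As in \cite{FW}, we expose, normalize and rescale. Give $w$ weight $2$ and $u$ weight $1$. The next lemma turns local normalizations into global ones.

\begin{lemma}\label{global}
Let $\alpha:\C^n\to\C$ be a holomorphic polynomial with terms of weights $3$ and $4$, and let $\beta:\C^n\to\C^{n-1}$ be one with terms of weights $2$ and $3$. If $N$ is large, depending only on $c>0$ and a bound for the coefficients, then
$$
(w,u)\mapsto(w^*,u^*)=(w,u)+(1+Nw)^{-2}(\alpha,\beta)
$$
is injective on $\Pi=\{\re w\geq c\|u\|^2\}$ and satisfies $|w^*-w|\leq|w|/4$ there.
\end{lemma}

\begin{proof}
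Conjugate by the dilation $(Nw,\sqrt Nu)$, which preserves $\Pi$. The map becomes $\id+(1+w)^{-2}(\tilde\alpha,\tilde\beta)$, with coefficients $O(N^{-1/2})$. On $\Pi$, monomials of weight at most $4$ are $O(|1+w|^2)$. So the derivative is $\id+O(N^{-1/2})$ on the convex set $\Pi$. Also $|\tilde\alpha|\leq CN^{-1/2}|w||1+w|$ there.
\end{proof}

The image of a bounded part of $\Pi$ under this map satisfies
\begin{equation}\label{sector}
\|u\|^2\leq C|w|,\qquad \re w\geq-|w|/3.
\end{equation}
In particular $|t+w|^2\geq\frac13(t+|w|)^2$ on it, for all $t>0$.

Let $D=\Phi(\Omega)$ be given by Theorem \ref{expose}. Boundary distances in $\Omega$ and $D$ are comparable near $p$, so it suffices to treat $D$.

\begin{lemma}\label{coordinates}
For $q\in bD$ near $0$ there are holomorphic coordinates $(w,u)$, injective on $\overline D$, in which $q_t=(t,0)$, \eqref{sector} holds on $\overline D$, and
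\begin{equation}\label{contact}
|\varrho|\leq C|w|\,\theta(|w|)\quad\text{on }bD.
\end{equation}
The constants are independent of $q$.
\end{lemma}

\begin{proof}
Take $w=\langle\zeta-q,\nu_q\rangle$. Let $u$ be linear coordinates of the complex tangential part of $\zeta-q$ which normalize the Levi form and depend continuously on $q$. Inequality (i) of Theorem \ref{expose} persists in these coordinates, with a smaller uniform constant. Near $0$ this follows from strong convexity, and away from $0$ from continuity.

The part of the boundary equation which is quadratic in $u$ is $\|u\|^2+\re B_q(u)$, with $B_q$ holomorphic. By (ii), $B_q\to0$ as $q\to0$. So we may replace $w$ by $w-B_q(u)$ and keep (i).

Now $|w|$ is bounded below on $\overline D$ away from $q$, so \eqref{contact} is a local matter. We have $\|(w,u)\|\leq C|w|^{1/2}$, and $\omega(s)\geq cs$ for bounded $s$. If $k=2$, Taylor's formula therefore gives \eqref{contact}. If $k=3$, it gives on $bD$
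$$
\varrho=\re a(u)+2\re\langle b(u),u\rangle+\im w\,\re l(u)+O(|w|\theta(|w|)),
$$
where $a,b,l$ are holomorphic and homogeneous of degrees $3,2,1$. Apply Lemma \ref{global} with
\begin{equation}\label{alphabeta}
\alpha=-a(u)+iw\,l(u),\qquad \beta=b(u)+\tfrac i2\,l(u)u.
\end{equation}
Both vanish when $u=0$, and on $bD$
\begin{align*}
\varrho(w^*,u^*)&=\varrho+\re\alpha-2\re\langle\beta,u\rangle+O(|w|^2)\\
&=-\varrho\,\im l(u)+O(|w|\theta(|w|))=O(|w|\theta(|w|)).\qedhere
\end{align*}
\end{proof}

We rescale by the Cayley transforms
\begin{equation}\label{cayley}
T_t(w,u)=\Big(\frac{t-w}{t+w},\frac{2\sqrt t\,u}{t+w}\Big),\qquad 1-\|T_t\|^2=\frac{4t\varrho}{|t+w|^2}.
\end{equation}
The map $T_t$ is injective on $\{w\neq-t\}$ and sends $(t,0)$ to $0$. Since $\theta(s)$ increases and $\theta(s)/s$ decreases, \eqref{sector} and \eqref{contact} give on $bD$
\begin{equation}\label{shell}
\big|1-\|T_t\|^2\big|\leq C\,\frac{t|w|\theta(|w|)}{(t+|w|)^2}\leq C\theta(t).
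\end{equation}
So the bounded domain $T_t(D)$, which contains $0$, lies between the balls of radii $\sqrt{1\pm C\theta(t)}$. Hence $S_D(q_t)\geq1-C\theta(t)$. Every $\zeta\in D$ near $0$ is of the form $q_t$ with $t=\delta(\zeta)$, so the estimate is proved. \qed

\section{Proof of Theorem \ref{main}}

Let $d_X$ be the Kobayashi distance of $X$, with $d_{\mathbb B^n}(0,z)=\operatorname{artanh}\|z\|$. We recall that
\begin{equation}\label{cosh}
\cosh^2d_H\big((w,u),(\tilde w,\tilde u)\big)=\frac{|w+\overline{\tilde w}-2\langle u,\tilde u\rangle|^2}{4\varrho(w,u)\varrho(\tilde w,\tilde u)},
\end{equation}
and that $\frac12\log\varrho$ is $1$-Lipschitz for $d_H$. Put
$$
R=\operatorname{artanh}S_\Omega,\qquad E=e^{-2R}=\frac{1-S_\Omega}{1+S_\Omega}.
$$
Then $R(z)$ is the supremum of $d_H(F(z),H\setminus F(\Omega))$ over the injective holomorphic maps $F:\Omega\to H$. The supremum is attained \cite{DGZ1}, so $E>0$ because $\Omega$ is not a ball. This description shows that $R$ is $1$-Lipschitz for $d_\Omega$, as in the continuity proof of \cite{DGZ1}. It also shows that, for injective $F$,
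\begin{equation}\label{horo}
H_m\subset F(\Omega)\subset H\quad\Longrightarrow\quad E\leq m/(\varrho\circ F).
\end{equation}

\subsection{The limit and part (a)}

Choose $a>0$ so that $\Omega$ contains the inner tangent ball of radius $a$ at each $q\in b\Omega$ near $p$. Put $\tau(t)=2at/(2a-t)$. Comparison with this ball gives
\begin{equation}\label{normal}
d_\Omega(q_s,q_t)\leq\tfrac12\log\big(\tau(t)/\tau(s)\big),\qquad0<s\leq t\leq a.
\end{equation}
Hence $E(q_t)/\tau(t)$ increases as $t$ decreases, and we may define
\begin{equation}\label{monotone}
m(q)=\lim_{t\searrow0}\frac{E(q_t)}{\tau(t)}=\sup_{0<t\leq a}\frac{E(q_t)}{\tau(t)}>0.
\end{equation}
By Theorem \ref{rate} with $k=3$ and $\omega(s)=s$, the function $m$ is bounded near $p$. This proves the expansion. By \eqref{horo}, every $m$ in \eqref{extremal} is at least $m(p)$.

From now on $m=m(p)$. To construct $F$ we recenter extremal maps, as in \cite{DFW2}. Let $F_s:\Omega\to H$ be extremal at $p_s$, with $F_s(p_s)=(1/\tau(s),0)$. After a rotation about this point, $F_s(p_a)=(x_s,0)$ with $0<x_s\leq1/\tau(s)$. By \eqref{normal},
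\begin{equation}\label{julia}
\varrho(F_s(p_t))\geq1/\tau(t),\qquad s\leq t\leq a.
\end{equation}
In particular $x_s\geq1/\tau(a)$. Using $F_s$ as a competitor at $p_a$ gives
$$
R(p_a)\geq R(p_s)+\tfrac12\log(\tau(s)x_s),
$$
so $x_s\leq m/E(p_a)$. Thus $F_s$ converges to a map $F:\Omega\to H$ along a sequence $s\to0$.

By \eqref{cosh}, $\tau(s)\exp\big(2d_H(\zeta,F_s(p_s))\big)\to1/\varrho(\zeta)$ locally uniformly on $H$. On the other hand, $\tau(s)e^{2R(p_s)}\to1/m$. So each compact subset of $H_m$ lies in $F_s(\Omega)$ for small $s$. We may therefore assume that $F_s^{-1}$ converges to a map $G:H_m\to\overline\Omega$.

For small $t$, \eqref{julia} gives $F(p_t)\in H_m$, and so $G\circ F=\id$ near $p_t$. By Hurwitz's theorem $F$ and $G$ are injective, and every value of $G$ is eventually a value of $F_s^{-1}$. Therefore $G(H_m)\subset\Omega$ and $F\circ G=\id$, which gives $H_m\subset F(\Omega)$. Finally, \eqref{julia} and \eqref{horo} give
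$$
1/\tau(t)\leq\varrho(F(p_t))\leq m/E(p_t).
$$
Hence $t\varrho(F(p_t))\to1$, and (a) is proved. We keep this map $F$ for the rest of the section.

\subsection{Part (b)}

We need the first variation of the Kobayashi metric at the ball.

\begin{lemma}\label{variation}
Let $\epsilon_j\searrow0$, and let $D_j\ni0$ be bounded domains with $|1-\|\zeta\|^2|\leq C\epsilon_j$ on $bD_j$. Let $\|v\|=1$, and let $\psi$ be a continuous function on the unit circle. Assume that $(1-\|\zeta_j\|^2)/\epsilon_j\to\psi(\lambda)$ whenever $\zeta_j\in bD_j$ and $\zeta_j\to\lambda v$ along a subsequence. Then
$$
K_{D_j}(0,v)^2=1+\frac{\epsilon_j}{2\pi}\int_0^{2\pi}\psi(e^{it})\,dt+o(\epsilon_j).
$$
\end{lemma}

\begin{proof}
Let $g$ be a polynomial with $2\re g>\psi$ on the circle. For large $j$, the disc $\lambda e^{-\epsilon_jg(\lambda)}v$, $|\lambda|\leq1$, misses $bD_j$. Otherwise a limit of intersection points would give $\psi(\lambda)\geq2\re g(\lambda)$ for some $|\lambda|=1$. So the disc lies in $D_j$, and $K_{D_j}(0,v)\leq e^{\epsilon_j\re g(0)}$.

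Next let $2\re g<\psi$, and put $f_j(\zeta)=\langle\zeta,v\rangle e^{\epsilon_jg(\langle\zeta,v\rangle)}$. Suppose that $|f_j(\zeta_j)|\geq1$ with $\zeta_j\in bD_j$ for infinitely many $j$. Then a subsequence of $\zeta_j$ tends to some $\lambda v$ with $|\lambda|=1$, and $\psi(\lambda)\leq2\re g(\lambda)$, a contradiction. So $|f_j|<1$ on $D_j$ for large $j$, and $K_{D_j}(0,v)\geq e^{\epsilon_j\re g(0)}$.

In both cases, let $2\re g$ tend uniformly to $\psi$.
\end{proof}

Denote the local coordinates in \eqref{CM} by $(\hat w,\hat u)$, and express them in the coordinates $(w,u)=\Phi$ of Theorem \ref{expose}. Up to terms of higher weight, $\hat w=\lambda w+B(u)$ and $\hat u=Au$, with $\lambda>0$ and $B$ quadratic. Comparing the two boundary equations in weight $2$ gives $B=0$ and $\|Au\|^2=\lambda\|u\|^2$. After a linear change we may assume $\lambda=1$ and $A=\id$.

Lemma \ref{global} now gives global coordinates which agree with $\hat w$ through weight $4$ and with $\hat u$ through weight $3$. We identify $\Omega$ with its image, keeping the names $p_t$. Then \eqref{sector} holds on $\overline\Omega$, and
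$$
\varrho=P(u)+o(|w|^2)\ \text{ on }b\Omega,\qquad p_t=(t+O(t^2),O(t)).
$$

Let $\iota_s(w,u)=(sw,\sqrt su)$, $\Omega_s=\iota_s^{-1}(\Omega)$ and $e_1=(1,0)$. The domains $T_1(\Omega_s)=T_s(\Omega)$ satisfy \eqref{shell} with $\theta(s)=s$. In particular $\Omega_s$ eventually contains each compact subset of $H$. Since $\iota_s^{-1}(p_s)\to e_1$, we get $d_\Omega(p_s,(s,0))\to0$, and so $s\varrho(F(s,0))\to1$.

Let $v\in\C^{n-1}$ be a unit vector. If $(w,u)\in b\Omega$ and $T_s(w,u)\to(0,\lambda v)$, then $w/s\to1$ and $u/\sqrt s\to\lambda v$. By \eqref{cayley}, Lemma \ref{variation} applies with $\psi\equiv P(v)$ and gives
\begin{equation}\label{tangential}
K_{\Omega_s}(e_1,(0,v))^2=1+sP(v)+o(s).
\end{equation}

Let $g_s=A_s\circ F\circ\iota_s$, where $A_s$ is an affine automorphism of $H$ chosen so that $g_s(e_1)=e_1$. The map $A_s$ divides $\varrho$ by $\varrho(F(s,0))$. Therefore
$$
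H_{\mu_s}\subset g_s(\Omega_s)\subset H,\qquad\mu_s=ms+o(s),\qquad\varrho(g_s(x,0))\to1/x\quad(x>0).
$$
Consider any limit $g:H\to H$ of the $g_s$. Its derivative $\Lambda$ at $e_1$ does not increase the Hermitian norm $K_H(e_1,\xi)=(|\xi_1|^2/4+\|\xi'\|^2)^{1/2}$. Differentiating $\varrho(g(x,0))=1/x$ gives $\re(\Lambda e_1)_1=-1$. It follows that $\Lambda e_1=-e_1$, and hence that $\Lambda$ preserves $e_1^\perp$.

So the first component of $\xi=g_s'(e_1)(0,v)$ tends to $0$. The function $Q_s(v)=K_H(e_1,\xi)^2$ is a Hermitian form in $v$, and the inclusions above give
$$
Q_s(v)\leq K_{\Omega_s}(e_1,(0,v))^2\leq\frac{|\xi_1|^2}{4(1-\mu_s)^2}+\frac{\|\xi'\|^2}{1-\mu_s}\leq Q_s(v)+ms+o(s).
$$
By \eqref{tangential}, the Hermitian forms $(Q_s-\|\cdot\|^2)/s$ are bounded as $s\to0$. Any limit $Q$ of them satisfies $0\leq P-Q\leq m$ on the unit sphere. Thus $\kappa(p)\leq m$.

\subsection{Part (c)}

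We return to the original coordinates. By \eqref{monotone}, $m(\cdot)$ is a supremum of continuous functions, hence lower semicontinuous. Let $\pi$ be the nearest point projection to $b\Omega$. For $z$ near $p$ and $\delta(z)\leq t\leq a$ we have
$$
\frac{E(\pi(z)_t)}{\tau(t)}\leq\frac{E(z)}{\tau(\delta(z))}\leq m(\pi(z)).
$$
So $\liminf_{z\to q}E/\delta\geq m(q)$ for every $q$, and $E/\delta\to m(q)$ if $m(\cdot)$ is continuous at $q$.

Almost every $q$ is a point of approximate continuity of $m(\cdot)$. If $z$ tends nontangentially to such a point, we can choose $q'\in b\Omega$ with $\|q'-\pi(z)\|=o(\delta(z))$ and $m(q')\to m(q)$. Then $d_\Omega(z,q'_{\delta(z)})\to0$, and so $\limsup E(z)/\delta(z)\leq m(q)$.

It remains to prove upper semicontinuity at $p=0$ when $\Omega=\{r<0\}$, with $r$ strongly convex of class $\mathcal C^4$. We will compose $F$ with a self-embedding of $\Omega$ which takes a nearby point $q$ to $p$ and has a large image. Put $\ell_q(z)=\langle z-q,\nu_q\rangle$ and $\ell=\ell_p$, so that $\re\ell_q\geq c\|z-q\|^2$ on $\overline\Omega$.

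\begin{lemma}\label{horoball}
We have $\varrho(F(z))-m\leq C\delta(z)/|\ell(z)|^2$ on $\Omega$.
\end{lemma}

\begin{proof}
We first show that, for small $t$,
\begin{equation}\label{BB}
t\,e^{2d_\Omega(z,p_t)}\geq c|\ell(z)|^2/\delta(z).
\end{equation}
This is a case of the estimates in \cite{BB}, and it has a short direct proof. Let $q$ be a boundary point nearest to $z$. For $x\in\Omega$,
$$
\ell(z)=\ell(x)+\delta(z)-\ell_q(x)+\langle z-x,\nu_p-\nu_q\rangle.
$$
The last term is $O(\delta(z)^2+\|x-q\|^2+\|x-p\|^2)$. So for a fixed $0<c_1<1$,
$$
3c_1|\ell(z)|\leq|\ell(x)|+|\ell_q(x)|+\delta(z).
$$
The functions $\frac12\log|\ell|$ and $\frac12\log|\ell_q|$ are $1$-Lipschitz for $d_\Omega$. The first one gives \eqref{BB} if $\delta(z)\geq c_1|\ell(z)|$. Otherwise, note that every path from $z$ to $p_t$ contains a point $x$ with $|\ell(x)|=c_1|\ell(z)|$, and there $|\ell_q(x)|\geq c_1|\ell(z)|$. The Kobayashi length of the path is at least $\frac12\log(|\ell_q(x)|/\delta(z))+\frac12\log(|\ell(x)|/t)$, which again gives \eqref{BB}.

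By \eqref{normal}, $\exp(2d_H(e_1,F(p_t)))\leq C/t$. So by \eqref{cosh} and \eqref{extremal}, the first component of $F(p_t)$ is $O(1/t)$ and the others are $O(t^{-1/2})$. If $F(z)\in H_m$, then $d_\Omega(z,p_t)\leq d_{H_m}(F(z),F(p_t))$. Formula \eqref{cosh}, translated to $H_m$, yields
$$
\limsup_{t\to0}t\,e^{2d_\Omega(z,p_t)}\leq C/(\varrho(F(z))-m)
$$
with $C$ independent of $z$. Combine this with \eqref{BB}.
\end{proof}

\begin{lemma}\label{push}
There is a function $g$, holomorphic near $\overline\Omega$ with $g(0)=0$, such that for small $\eta>0$ the map $\Psi_\eta(z)=(1-\eta g(z))z$ satisfies
$$
c\eta|\ell|^2\leq-r\circ\Psi_\eta\leq C\eta|\ell|^2\quad\text{on }b\Omega.
$$
\end{lemma}

\begin{proof}
Normalize $r$ so that $r=-2\re\ell+\re B+\mathcal L+O(\|z\|^3)$, with $B$ holomorphic quadratic and $\mathcal L$ Hermitian. For $L=\ell-B$ we have
$$
2\re L=-r+\mathcal L-\re B+O(\|z\|^3).
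$$
The form $\mathcal L-\re B$ is positive definite, being the quadratic part of $r$ evaluated at $iz$. So Lemma \ref{peak} applies to $L$ and gives a function $h$. Put
$$
A=\sum_jz_j\,\partial r/\partial z_j=-L+\mathcal L+O(\|z\|^3).
$$
On $b\Omega$ we have
$$
|h|\asymp|\ell|,\qquad|A|\leq C|\ell|,\qquad\re h\asymp\|z\|^2,\qquad\im(A+h)=O(\|z\||h|),
$$
and $\re A\geq c\|z\|^2$ by strong convexity. Hence
$$
\re(hA)=\re h\,\re A+(\im h)^2-\im h\,\im(A+h)\geq(c-C\|z\|)|h|^2.
$$
Take $g=h/(h+\lambda)$ with $\lambda>0$ small and fixed. Then
\begin{align*}
|h+\lambda|^2\re(gA)&=|h|^2\re A+\lambda\re(hA)\\
&\geq(c\|z\|^2+c\lambda-C\lambda\|z\|)|h|^2\geq\tfrac12c\lambda|h|^2.
\end{align*}
So $\re(gA)\asymp|\ell|^2$. Finally, $r\circ\Psi_\eta=-2\eta\re(gA)+O(\eta^2|\ell|^2)$ on $b\Omega$.
\end{proof}

\begin{lemma}\label{move}
For $q\in b\Omega$ near $p$ there are cubic polynomial maps $\Xi_q$ with $\Xi_q(q)=p$ and $|r|\leq\epsilon_q|\ell|^2$ on $\Xi_q(b\Omega)$, where $\Xi_q\to\id$ and $\epsilon_q\to0$ as $q\to p$.
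\end{lemma}

\begin{proof}
Apply to $b\Omega$ at $q$ the affine map and the shear from the proof of Lemma \ref{coordinates}, followed by $\id+(\alpha,\beta)$ with \eqref{alphabeta}. The composition $N_q$ is a polynomial map which depends continuously on $q$ and is invertible near $q$. It takes the germ of $b\Omega$ to a hypersurface $\varrho=O(\|u\|^4+y^2)$, where $y=\im w$.

Let $\Xi_q$ be the cubic Taylor polynomial of $N_p^{-1}\circ N_q$ at $q$. Then $\Xi_q\to\id$ and $N_p\circ\Xi_q=N_q+O(\|z-q\|^4)$. So on a fixed neighborhood of $p$, in the coordinates $N_p$, the hypersurface $\Xi_q(b\Omega)$ is a graph
$$
\re w=\phi_q(u,y)=\|u\|^2+O(\|u\|^4+y^2),
$$
and $\phi_q\to\phi_p$ in $\mathcal C^4$. The difference $\phi_q-\phi_p$ has no Taylor terms of weight less than $4$. Thus
$$
|\phi_q-\phi_p|\leq C\|\phi_q-\phi_p\|_{\mathcal C^4}(\|u\|^4+y^2).
$$
The domains $\Xi_q(\Omega)$ are uniformly strongly convex and tangent to $\Omega$ at $0$, so $\|z\|^2\leq C|\ell|$ on their boundaries. Since $w=\ell+O(\|z\|^2)$, we get $\|u\|^4+y^2\leq C|\ell|^2$ there. This proves the estimate near $p$. Away from $p$ it follows from $\Xi_q\to\id$.
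\end{proof}

Fix $0<\epsilon<1$ and let $V=F^{-1}(H_{m+\epsilon})$. This set is connected, and $-r\geq c\epsilon|\ell|^2>0$ on it by Lemma \ref{horoball}. Put $\Psi=\Psi_\eta\circ\Xi_q$, where first $\eta$ is chosen small and then $q$ close to $p$. The map $\Psi$ is $\mathcal C^1$-close to the identity, hence injective on $\overline\Omega$.

By Lemma \ref{move}, each $x\in\Xi_q(b\Omega)$ lies within $C\epsilon_q|\ell(x)|^2$ of $b\Omega$. Also $\ell\circ\Psi_\eta=(1-\eta g)\ell$. So once $\epsilon_q$ is much smaller than $\eta$, Lemma \ref{push} gives
$$
-C\eta|\ell|^2\leq r\leq0\quad\text{on }\Psi(b\Omega),
$$
with $C$ independent of $\eta$. The maximum principle and the openness of $\Psi$ give $\Psi(\Omega)\subset\Omega$. For small $\eta$ the set $V$ meets $\Psi(\Omega)$ and misses its boundary, so $V\subset\Psi(\Omega)$. Thus
$$
H_{m+\epsilon}\subset F(\Psi(\Omega))\subset H.
$$

We have $\Psi(q_t)=t\Psi'(q)\nu_q+O(t^2)$, and $\Psi'(q)\nu_q\to\nu_p$ as $q\to p$. Comparison with the ball of radius $t$ about $p_t$ shows that $\limsup_{t\to0}d_\Omega(\Psi(q_t),p_t)$ tends to $0$ as $q\to p$. Hence $\liminf_{t\to0}t\varrho(F(\Psi(q_t)))\geq1-\epsilon$ for $q$ near $p$. Now \eqref{horo} gives $m(q)\leq(m+\epsilon)/(1-\epsilon)$. This completes the proof of Theorem \ref{main}. \qed

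\section{Examples}\label{examples}

\subsection{The converse in Theorem \ref{rate}}

Let $\beta\geq0$ be a nonzero smooth function on $\C^{n-1}$ supported in $\{2<\|u\|<3\}$. Let $0\leq\chi\leq1$ be a cutoff function on $\mathbb R$, equal to $1$ near $0$. Choose $s_j>0$ with $s_{j+1}<s_j/4$ and $s_{j+1}/s_j\to0$. Put
$$
\phi(u)=\sum_js_j^k\,\omega(s_j)\,\beta(u/s_j),\qquad D=\{\varrho>\chi(\im w)\phi(u)\}.
$$
The terms have disjoint supports, and $\omega(s_j)\min(1,s/s_j)\leq\omega(s)$ for all $s>0$. So $\phi\in\mathcal C^{k,\omega}$. If $s_1$ is small, $\Omega=T_1(D)$ is a $\mathcal C^2$-small perturbation of the ball, hence strongly convex.

The domain $D$ satisfies \eqref{sector} and \eqref{contact}. Let $t_j=s_j^2$, $\epsilon_j=\theta(t_j)$ and $D_j=T_{t_j}(D)$. We have $\phi(s_ju)/(t_j\epsilon_j)\to\beta(u)$ locally uniformly. By \eqref{cayley}, \eqref{shell} and Lemma \ref{variation}, every unit vector $v=(v_1,v')$ with $v'\neq0$ satisfies
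$$
K_{D_j}(0,v)^2=1+\epsilon_jM(v)+o(\epsilon_j),
$$
where
$$
M(v)=\frac1{2\pi}\int_0^{2\pi}|1+e^{it}v_1|^2\,\beta\Big(\frac{e^{it}v'}{1+e^{it}v_1}\Big)dt.
$$
The function $M$ vanishes for $|v_1|<\frac12$, but not identically. So it is not the restriction of a Hermitian form.

Let $f_j$ be extremal for $S_j=S_{D_j}(0)$, and put $Q_j(v)=\|f_j'(0)v\|^2$. Then
$$
S_j^2K_{D_j}(0,v)^2\leq Q_j(v)\leq K_{D_j}(0,v)^2.
$$
If $1-S_j=o(\epsilon_j)$ along a subsequence, then $M$ is a pointwise limit of the Hermitian forms $(Q_j-\|\cdot\|^2)/\epsilon_j$, which is impossible. So $S_j\leq1-c\theta(t_j)$ for large $j$. The points $z_j=T_1(t_j,0)$ satisfy $S_\Omega(z_j)=S_j$ and $\delta(z_j)\leq2t_j$. This completes the proof of Theorem \ref{rate}. \qed

\subsection{Equality in Theorem \ref{main}(b)}

For $n\geq3$ and $a>0$, consider the strictly pseudoconvex domain
$$
\Omega_a=\{\re w>|w|^2+\|u\|^2+P(u)\},\qquad P(u)=a|u_1^2+\dots+u_{n-1}^2|^2.
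$$
It is circular about $(\frac12,0)$ and is not an ellipsoid, so by Cartan's theorem it is not biholomorphic to the ball. We claim that
$$
S_{\Omega_a}(t,0)=1-2at+o(t).
$$

In the coordinates $(w,u)/(1-w)$, the boundary has the form \eqref{CM} at $0$ with this $P$. Let $v_1,v_2$ be the first two standard basis vectors of $\C^{n-1}$. Any Hermitian form has the same sum over the pair $v_1,v_2$ as over the pair $(v_1\pm iv_2)/\sqrt2$. For $P$ these sums are $2a$ and $0$. Hence $\kappa(0)\geq a$.

The map $F=(1/w-1,u/w)$ satisfies $\varrho\circ F=\varrho/|w|^2-1$. Since $P\leq a|w|^2$ on $H$, it fulfills \eqref{extremal} with $m=a$. So $m(0)=\kappa(0)=a$, as claimed.

\begin{remark}
For every germ \eqref{CM}, the bound in (b) is the best possible. Replacing $u$ by $u+\frac12wAu$, with $A$ Hermitian, subtracts $\|u\|^2\langle Au,u\rangle$ from $P$. So we may assume $0\leq P\leq\kappa\|u\|^4$, where $\kappa=\kappa(p)$.

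Write the germ as $\varrho=\phi(u,y)$ with $y=\im w$. Let $D=\{\varrho>\chi((u,y)/\eta)\,\phi\}$, where $0\leq\chi\leq1$ is a cutoff function equal to $1$ near $0$. Fix $\epsilon>0$ and take $\eta$ small. Then $T_1(D)$ is strongly convex, since the $2$-jet of $\phi$ vanishes. Moreover, on $bD$,
$$
-\epsilon|w|^2\leq\varrho\leq(\kappa+\epsilon)|w|^2,\qquad\re w\geq-\epsilon|w|.
$$
By \eqref{cayley}, $S_D(t,0)\geq1-(2\kappa+C\epsilon)t$ for small $t$.
\end{remark}

\end{document}
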